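\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cs}{2^\omega}

\title{On computing a 1-generic from a Demuth random}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this paper, we give a short proof of the theorem of Bienvenu and Porter that every Demuth random sequence computes a 1-generic sequence. The original proof analyzes a fireworks algorithm with Fubini's theorem, covers its failure set by differences of effectively open sets, and then converts these into a Demuth test. We use a different algorithm, in which all the oracles that pause at a given step wait for one and the same event. The required Demuth tests can be read off from this algorithm, and the only estimate needed is that there are fewer than $4^e$ disjoint sets of measure greater than $4^{-e}$.
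\end{abstract}

\section{Introduction}

A random sequence is never generic, but enough randomness makes it possible to compute a generic sequence. Martin~\cite{Martin1967} proved that almost every sequence has hyperimmune degree, Kurtz~\cite{Kurtz1981} that almost every sequence computes a 1-generic, and Kautz~\cite{Kautz1991} that 2-randomness is enough for the latter. Barmpalias, Day, and Lewis-Pye~\cite{BarmpaliasDL2014} asked whether Demuth randomness is enough as well. The main result of Bienvenu and Porter~\cite{BienvenuPorter2019} is that it is.

Their proof, the only one we know of, rests on the \emph{fireworks} technique described by Rumyantsev and Shen~\cite{RumyantsevS2014} (see also~\cite{BienvenuPatey2017}). The oracles on which a fireworks algorithm fails do not come in the form of a Demuth test, so Bienvenu and Porter prove a separate theorem characterizing Demuth randomness by Boolean combinations of effectively open sets. Our purpose is to show that a change of algorithm removes this step, together with the probabilistic analysis that precedes it. The resulting proof uses only the definitions.

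Two of its ingredients are classical. Suspending a computation on a small clopen set of oracles goes back to Martin and Kurtz; see~\cite{BarmpaliasDL2014} for a general framework and~\cite{Zhao2026} for a recent application to weak genericity. Replacing a level of a test when its measure passes a threshold is the device used to show that Demuth randoms are generalized low~\cite[Section~3.6]{Nies2009}, and a form of it appears in the characterization just mentioned. What we add is to make the passing of the threshold the very event for which the suspended oracles wait.

\section{Notation and background}

We write $\Lambda$ for the empty string and $\mu$ for the uniform measure on~$\cs$. Every string counts as an extension of itself. A string $\sigma$ \emph{decides} a set of strings~$W$ if $\sigma\in W$ or $\sigma$ has no extension in~$W$. A sequence $G\in\cs$ is \emph{1-generic} if every c.e.\ set of strings is decided by a prefix of~$G$. We fix an effective list $(W_e)_{e\geq 1}$ in which every c.e.\ set of strings occurs infinitely often.

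A \emph{Demuth test} is a sequence $(\U_e)_{e\geq 1}$ of effectively open sets with $\mu(\U_e)\leq 2^{-e}$, such that an index for $\U_e$ can be computably approximated, uniformly in~$e$, with a computable bound on the number of changes. A sequence is \emph{Demuth random} if it lies in only finitely many levels of each Demuth test. Flipping a fixed finite set of bits is a computable measure-preserving involution of~$\cs$, so it takes Demuth tests to Demuth tests. Hence a finite modification of a Demuth random is Demuth random.

\section{Demuth randomness and 1-genericity}

\subsection{Waiting for a common event}

We want each oracle to build a chain of strings, one of which decides~$W_e$. In a fireworks argument, an oracle waits at a randomly chosen moment for an extension of its own current string to appear in~$W_e$. Whether it waits forever therefore depends on everything it has done before.

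We proceed instead in \emph{rounds} shared by all oracles. A round for~$W_e$ watches the set~$\V$ of oracles that have not yet been served for~$W_e$ and whose current string has an extension in~$W_e$. A fraction $2^{-e}$ of the oracles, selected by fresh bits, waits until $\mu(\V)$ is seen to exceed~$2^{-e}$, while the others move on. There are two outcomes.
\begin{itemize}
\item[(i)] The threshold is passed. The waiting oracles are released, and those already seen to be in~$\V$ are served, that is, they extend their strings into~$W_e$. These have measure greater than~$4^{-e}$. We later start a new round for~$W_e$.
\item[(ii)] The threshold is never passed. Then $\V$ and the set of waiting oracles are both small, and we can afford to lose them.
\end{itemize}
Outcome (i) occurs fewer than $4^e$ times, which is the kind of bound a Demuth test asks for.

We now give the construction. Round $t=0,1,2,\ldots$ receives a \emph{label} $e_t\geq 1$. We cut the oracle into consecutive blocks of lengths $e_0,e_1,\ldots$ and put
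\[
\C_t=\{X\in\cs \mid \text{block $t$ of $X$ consists of zeros}\}.
\]
Round~$t$ may \emph{close}, in which case it produces a clopen set $\A_t\subseteq\C_t$, the oracles it serves. We also define strings $\sigma_t^X$, partially computable from the blocks of~$X$ before block~$t$, starting with $\sigma_0^X=\Lambda$. Round~$t$ is specified as follows.
\begin{enumerate}
\item Its label $e=e_t$ is the least positive integer such that all earlier rounds with label~$e$ have closed by stage~$t$.

\item Let
\[
\V_t=\{X \mid \sigma_t^X \text{ is defined and has an extension in } W_e\}\ \setminus \bigcup_{u<t,\ e_u=e}\A_u .
\]
This set is effectively open and depends only on the blocks before block~$t$. Enumerate it by cylinders of length $e_0+\cdots+e_{t-1}$, and let $\V_t[s]$ be the part listed in $s$ steps.

\item The round closes at the first stage~$s$, if any, such that $\mu(\V_t[s])>2^{-e}$. In that case $\A_t=\V_t[s]\cap\C_t$.

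\item To compute $\sigma_{t+1}^X$, first compute $\sigma_t^X$. If $X\notin\C_t$, output $\sigma_t^X$. If $X\in\C_t$, wait for round~$t$ to close; then output the first extension of $\sigma_t^X$ to appear in~$W_e$ if $X\in\A_t$, and output $\sigma_t^X$ otherwise.
\end{enumerate}

This is an effective recursion on~$t$. Indeed, we can decide whether an earlier round has closed by stage~$t$, any unused label meets the condition in step~1, and the sets $\A_u$ in step~2 are available because their rounds have closed. The search for an extension in step~4 succeeds because $\A_t\subseteq\V_t$. Thus the only way for the computation of the strings $\sigma_t^X$ to get stuck is that $X\in\C_t$ for a round~$t$ that never closes.

\subsection{Why Demuth randomness is enough}

\begin{theorem}[Bienvenu and Porter]\label{thm:main}
Every Demuth random sequence computes a 1-generic sequence.
\end{theorem}

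\begin{proof}
We begin by counting the rounds.

\begin{claim}
Each $e\geq 1$ labels at most $4^e$ rounds. Exactly one of them never closes, and it is the last.
\end{claim}

\begin{proof}
Suppose that round~$t$ has label~$e$ and closes at stage~$s$. Since $\V_t[s]$ and $\C_t$ depend on different blocks,
\[
\mu(\A_t)=\mu(\V_t[s])\cdot\mu(\C_t)>4^{-e}.
\]
By step~2, these sets $\A_t$ are pairwise disjoint, so fewer than $4^e$ rounds with label~$e$ close. By step~1, a round that never closes is the last one with its label. This gives the bound~$4^e$.

If every round with label~$e$ closed (or if there were none), then $e$ would meet the condition in step~1 for all large~$t$. We would have $e_t\leq e$ for all large~$t$, which is impossible since each label is used finitely often.
\end{proof}

Let $t(e)$ be the last round with label~$e$. The sequences
\[
(\C_{t(e)})_{e\geq 1}\qquad\text{and}\qquad(\V_{t(e)})_{e\geq 1}
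\]
are Demuth tests. Indeed, $\mu(\C_{t(e)})=2^{-e}$, and $\mu(\V_{t(e)})\leq 2^{-e}$ because round $t(e)$ never closes. To approximate their indices, start with the empty set and switch to $\C_t$, respectively~$\V_t$, at each round~$t$ with label~$e$. This makes at most $4^e$ changes.

Now let $X$ be Demuth random. By the first test, only finitely many of the blocks $t(e)$ of~$X$ consist of zeros. Put a~$1$ in each of these blocks, and call the result~$Y$. Then $Y$ is Demuth random, $Y\equiv_T X$, and $Y$ lies in no~$\C_{t(e)}$. So $Y$ waits only for rounds that close, and $(\sigma_t^Y)_{t\in\omega}$ is a $Y$-computable sequence of strings, each extending the previous one.

By the second test, $Y\notin\V_{t(e)}$ for all large~$e$. For such an~$e$, step~2 leaves two possibilities: either $\sigma_{t(e)}^Y$ has no extension in~$W_e$, or $Y\in\A_u$ for an earlier round~$u$ with label~$e$, in which case $\sigma_{u+1}^Y\in W_e$. As every c.e.\ set has arbitrarily large indices, every c.e.\ set of strings is decided by some~$\sigma_t^Y$. Applying this to the sets $\{\tau \mid |\tau|\geq n\}$ shows that $G=\bigcup_t\sigma_t^Y$ is infinite. Hence $G$ is 1-generic, and $G\leq_T X$.
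\end{proof}

Apart from the final check that $G$ is infinite, the proof uses nothing about strings beyond the computability of the extension relation. It therefore applies word for word to the general setting for fireworks arguments in~\cite{BienvenuPatey2017}: given a computable partial order and a condition~$p_0$, every Demuth random computes a sequence $p_0\geq p_1\geq\cdots$ such that, for each c.e.\ set~$W$ of conditions, some $p_t$ is in~$W$ or has no extension in~$W$.

\section{Conclusion}

The table below shows what has become of each part of the original proof of Theorem~\ref{thm:main}.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|p{0.22\textwidth}|p{0.34\textwidth}|p{0.32\textwidth}|}
\hline
 & Proof in~\cite{BienvenuPorter2019} & This proof\\
\hline
Bookkeeping & guesses and random caps, separately for each oracle & one computable sequence of rounds\\
\hline
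Measure estimate & comparison of runs with different caps, and Fubini's theorem & counting disjoint clopen sets\\
\hline
Demuth test & obtained from difference sets by a conversion theorem & given by the last round of each label\\
\hline
Finitely many failed levels & a family of functionals with decreasing error & a finite change of the oracle\\
\hline
\end{tabular}
\end{center}

The last two rows have the same source. Whether a wait ends does not depend on the oracle that is waiting. So the oracles that get stuck are covered by the explicit clopen sets $\C_{t(e)}$, and repairing one block cannot cause the computation to get stuck at another.

\end{document}
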